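\documentclass[11pt,oneside]{amsart}
\usepackage{geometry,amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The dimension and the cusps of quadratic Gauss paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the fine geometry of the random curve that Dell and Mili\'cevi\'c obtained as the limit of quadratic Gauss paths. Almost surely, it has Hausdorff dimension $4/3$, its outline has dimension $1$ and is traced during a set of times of dimension $1/2$, and its cusps occur at a countable dense set of times, none of them rational. The exponent $4/3$ also governs the Gauss path of almost every individual modulus, down to and below the length of one step. Our main tool is a strong invariance principle, uniform in the base point, for Fourier series with random multiplicative coefficients. It also gives the dimensions of the limiting Legendre and character paths.
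\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Gauss paths}
The partial sums of an exponential sum, joined in order by segments, draw a picture of how its cancellation comes about. Kowalski and Sawin \cite{KS} discovered that, for Kloosterman sums, these pictures have a limiting distribution. Hussain \cite{Hu} and Hussain--Lamzouri \cite{HL} found the corresponding limits for Dirichlet characters and for Legendre symbols.

Let $\mathcal D$ be the set of square-free $c>1$ with $c\equiv1\bmod4$, and let $\mathcal D_Q=\mathcal D\cap[Q,2Q]$. The \emph{quadratic Gauss path} of $c\in\mathcal D$ is the polygonal path with vertices
\[ g_j=\frac1{\sqrt c}\sum_{m=1}^j\Big(\frac mc\Big)e\Big(\frac mc\Big)\qquad(0\le j\le c-1). \]
Dell and Mili\'cevi\'c \cite{DM} proved that, for $c$ uniform in $\mathcal D_Q$ and $Q\to\infty$, it converges in law to a random curve, which may be written as
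\begin{equation}\label{Gdef}
G^*(t)=\int_0^te(s)\dd L(s),\qquad L(t)=\sum_{n\ge1}X_n\frac{\sin2\pi nt}{\pi n}.
\end{equation}
Here $X_n$ is completely multiplicative, and the $X_p\in\{0,\pm1\}$ are independent and symmetric, with $X_2\ne0$ and $\PP(X_p=0)=1/(p+1)$ for odd $p$.

Gauss paths look very different from Kloosterman paths: they have long, apparently smooth stretches, interrupted by sharp reversals. Following \cite{DM}, we say that a path $G$ has a \emph{cusp} at $t_0\in(0,1)$ if
\[ \operatorname{Re}\frac{G(t)-G(t_0)}{e(t_0)|t-t_0|}\quad\text{tends to $+\infty$, or to $-\infty$, as $t\to t_0$.} \]
To account for the reversals, Dell and Mili\'cevi\'c studied the expectations of $G^*$ given finitely many of the $X_p$, and showed that many of these deterministic curves have cusps at a dense set of rational times. This leaves open the shape of $G^*$ itself. How rough is it, why does its outline look so tame, and does it have cusps at all?

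\subsection{The geometry of Gauss paths}
Our first result answers these three questions. We write $\dim$ for Hausdorff dimension.

\begin{thm}\label{thm1}
Almost surely, the following statements hold.
\begin{enumerate}
\item For every interval $I\subseteq[0,1]$ of positive length, $G^*(I)$ has Hausdorff and Minkowski dimension $4/3$.
\item For every component $\mathcal U$ of $\mathbb C\setminus G^*([0,1])$, including the unbounded one,
\[ \dim\partial\mathcal U=1,\qquad\dim\{t:G^*(t)\in\partial\mathcal U\}=\tfrac12. \]
\item The cusps of $G^*$ are exactly the local extrema of $L$ in $(0,1)$. They form a countable dense set that contains no rational number. At every cusp $t_0$,
\[ e(-t_0)\big(G^*(t_0+h)-G^*(t_0)\big)=\pm|h|^{1/2+o(1)}+i\,O\big(|h|^{3/2-o(1)}\big)\qquad(h\to0). \]
\end{enumerate}
\end{thm}

Thus the sharp reversals persist in the limit, although the rational cusps of the averaged curves do not. For comparison, planar Brownian motion has dimension $2$ and its outer boundary has dimension $4/3$ \cite{LSW}. Our exponent has a different origin. During a time $h$, the curve $G^*$ moves back and forth in a rectangle of size about $h^{1/2}\times h^{3/2}$ with direction $e(t)$. Covering these $h^{-1}$ rectangles takes $h^{-2}=r^{-4/3}$ discs of radius $r=h^{3/2}$.

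Convergence in law gives no information at scales that are powers of the modulus. Nevertheless, the same exponent is present there. Let $\mathcal N_c(r)$ be the least number of discs of radius $r$ that cover the Gauss path of $c$, whose nonzero steps have length $c^{-1/2}$.

\begin{thm}\label{thm2}
For every $c\in\mathcal D$ and $c^{-3/2}\le r\le1$, we have $\mathcal N_c(r)\ll r^{-4/3}\log^2c$. For every small $\epsilon>0$, all but $O_\epsilon(Q^{1-\epsilon/23})$ of the $c\in\mathcal D_Q$ satisfy
\[ \mathcal N_c(r)\gg_\epsilon Q^{-\epsilon}r^{-4/3}\qquad\text{for all }Q^{-3/4}\le r\le1. \]
\end{thm}

\subsection{A uniform invariance principle}
Theorem \ref{thm1} concerns exceptional times, so it requires control of rare events across infinitely many scales. We obtain this control for all three families of character paths at once.

Let $f$ be completely multiplicative, with $f(p)$ independent uniform signs. Put $X_n=\xi(n)f(n)$, where $\xi$ is a fixed completely multiplicative function of one of two types:
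\begin{itemize}
\item[(R)] $\xi(p)\in\{0,1\}$, and $\cZ=\{p:\xi(p)=0\}$ has $O(\log\log3x)$ elements up to $x$;
\item[(C)] $|\xi(p)|=1$, so that $\cZ=\emptyset$, and both $\sum_{n\le x}\xi(n)^2e(\beta n^2)$ and $\sum_{p\le x}\xi(p)^2e(\beta p)$ are $O(x^{2/3})$, uniformly in $\beta\in\mathbb R$.
\end{itemize}
Let $\phi(s)$ be either $2\cos2\pi s$ or $2\sin2\pi s$, and set
\[ L(t)=\sum_{n\ge1}X_n\int_0^t\phi(ns)\dd s,\qquad\sigma^2=\prod_{p\in\cZ}\Big(1-\frac1p\Big)>0. \]
By the strong law of large numbers, the series in \eqref{Gdef} is almost surely of type (R) once we condition on $\{p:X_p=0\}$. The limiting Legendre paths of \cite{HL} have $\xi=1$. The limiting character paths of \cite{Hu} are, up to a rotation, the case in which $\xi$ is an independent Steinhaus multiplicative function. Such a $\xi$ is almost surely of type (C): the two sums have $2k$th moments $O_k(x^{k+1})$, and one applies the Borel--Cantelli lemma on an $x^{-3}$-net of $\beta$.

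For $0<\rho<1$, define
\[ \cT(\rho)=\Big\{t\in[0,1]:\ \|qt\|\ge\exp\big(-(\log1/\rho)^{5/6}-(\log q)^{5/4}\big)\text{ for all }q\ge1\Big\}. \]
These sets increase as $\rho\to0$. Their union $\cT$ omits only rational and Liouville numbers, so $\dim([0,1]\setminus\cT)=0$.

\begin{thm}\label{thm3}
On a suitable probability space carrying $f$, there is a random variable $\rho_*>0$ with the following property. For every $\rho$ and every $t\in\cT(\rho)$, there is a two-sided Brownian motion $B=B^{t,\rho}$ such that, almost surely on the event $\{\rho\le\rho_*\}$,
\[ |L(t+h)-L(t)-\sigma B(h)|\le|h|^{1/2}\exp\big(-(\log1/|h|)^{1/12}\big)\qquad(0<|h|\le\rho). \]
Here $B$ is real in case \textup{(R)} and complex in case \textup{(C)}, with $\E|B(1)|^2=1$.
\end{thm}

The essential point is that $\rho_*$ does not depend on $t$. We may therefore take union bounds over any countable family of base points using Brownian probabilities alone, with no additive error. Besides Theorem \ref{thm1}, this yields the following.

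\begin{cor}\label{cor}
In case \textup{(R)}, the graph of $L$ almost surely has dimension $3/2$. In case \textup{(C)}, almost surely $\dim L(E)=2\dim E$ for all $E\subseteq[0,1]$ simultaneously. In particular, the limiting character path has dimension $2$.
\end{cor}

\subsection{Earlier work}
To our knowledge, none of these dimensions was previously known. The sums $\sum_{n\le x}X_ne(n\theta)$ have been studied for Steinhaus or square-free Rademacher coefficients by Benatar--Nishry--Rodgers \cite{BNR}, Soundararajan--Xu \cite{SX} and Hardy \cite{Hardy}, who proved central limit theorems and bounds for the maximum. The martingale obtained by splitting off the largest prime factor was used in this subject by Harper \cite{Harper}.

The closest work is that of Zhu and Zhang \cite{ZZ}. In the Steinhaus case, they determine the maximum over $\theta$ and the dimension of the high points, using Gaussian tail estimates at one length and one or two angles. Their paper contains two devices that we also use. One embeds the martingale in Brownian motion, stops it, and completes its covariance. The other treats smooth numbers by taking high moments over only a few prime factors. Theorem \ref{thm3} couples all scales simultaneously, on one event common to all base points. It also covers real completely multiplicative coefficients, whose square factors require a separate argument.

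On the geometric side, we adapt Kaufman's proof of dimension doubling \cite{Ka} and C\'ordoba's argument for Kakeya sets \cite{Co}. The curve \eqref{Gdef} is an envelope of lines, or hedgehog, and the relation between its winding numbers and its support lines is that of Martinez-Maure \cite{MM}. The dimension $1/2$ in Theorem \ref{thm1} has the same source as in Sinai's work on the Burgers equation \cite{Si2}.

\subsection{Organization of the paper}
Section \ref{sec-prelim} lists the results we quote. In section \ref{sec-mart}, we approximate exponential sums by martingales and evaluate their covariations, and in section \ref{sec-inv} we deduce Theorem \ref{thm3}. Section \ref{sec-dim} proves Theorem \ref{thm1}(1) and Corollary \ref{cor}, and section \ref{sec-cusps} proves the rest of Theorem \ref{thm1}. Section \ref{sec-finite}, which can be read independently, proves Theorem \ref{thm2}.

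\subsection{Notation}
We write $e(z)=e^{2\pi iz}$, $\|\cdot\|$ for the distance to the nearest integer, and $\|\cdot\|_k$ for the $L^k$ norm of a random variable. The number of prime divisors of $n$ is $\omega(n)$, and the largest and smallest are $P^+(n)$ and $P^-(n)$. A dyadic interval has \emph{level} $j$ if its length is $2^{-j}$. Implied constants may depend on $\xi$ and on parameters that have been fixed. In almost sure statements they may be random.

\section{Preliminaries}\label{sec-prelim}

\subsection{Moment inequalities}
\begin{prop}[Bonami \cite{Bo}]\label{bonami}
For $k\ge2$ and complex $a_m$ supported on finitely many square-free $m$, we have $\|\sum a_mf(m)\|_k^2\le\sum k^{\omega(m)}|a_m|^2$.
\end{prop}

\begin{prop}[Burkholder \cite{Bu}]\label{burk}
For $k\ge2$ and martingale differences $d_i$ with values in a Hilbert space, $\|\sum d_i\|_k\le k\|(\sum|d_i|^2)^{1/2}\|_k$.
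\end{prop}

Suppose that $c_m$ is supported on square-free $m$ with $\omega(m)\ge j$. Group the terms of $\sum c_mf(m)$ by their largest prime factor and apply Proposition \ref{burk}. The resulting square function is the norm of a Hilbert space valued sum of the same kind, so we may repeat the step. After $j$ steps,
\begin{equation}\label{iterate}
\Big\|\sum_mc_mf(m)\Big\|_k\le k^j\bigg\|\bigg(\sum_{\omega(b)=j}\Big|\sum_{P^+(a)<P^-(b)}c_{ab}f(a)\Big|^2\bigg)^{1/2}\bigg\|_k.
\end{equation}

\subsection{Exponential and character sums}
The next statement follows from Dirichlet's approximation theorem and the estimates of Weyl and Vinogradov; see \cite[Chapters 8 and 13]{IK}.

\begin{prop}\label{weyl}
Let $1\le W\le z^{1/3}$, and suppose that $\|q\beta\|>W/z$ for all $1\le q\le W$. For every interval $J\subseteq[1,z]$, both $\sum_{n\in J}e(\beta n^2)$ and $\sum_{p\in J}e(\beta p)$ are $O(zW^{-1/2}\log^42z)$.
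\end{prop}

\begin{prop}[Heath-Brown {\cite[Corollary 2]{HB}}]\label{sieve}
With $\chi$ running over the primitive real characters of conductor at most $Q$,
\[ \sum_\chi\Big|\sum_{n\le N}a_n\chi(n)\Big|^2\ll_\epsilon(QN)^\epsilon(Q+N)\sum_{n_1n_2=\square}|a_{n_1}a_{n_2}|. \]
\end{prop}

\subsection{Persistence}
\begin{lem}\label{persist}
Let $W$ be a real Brownian motion. Uniformly for $T\ge1$ and $0\le\epsilon\le\frac12$,
\begin{align*}
\PP\big(W(s)\ge-\epsilon s^{1/2}\text{ for }1\le s\le T\big)&\ll T^{-1/2+3\epsilon},\\
\PP\Big(\int_0^sW\ge-\epsilon s^{3/2}\text{ for }1\le s\le T\Big)&\ll T^{-1/4+3\epsilon}.
\end{align*}
\end{lem}

\begin{proof}
The two processes stay above $-1$ on $[0,T]$ with probabilities $O(T^{-1/2})$ and $O(T^{-1/4})$, by the reflection principle and by Sinai's theorem \cite{Si1}. Their covariances are nonnegative, so Slepian's inequality, applied to $[0,1]$ and $[1,T]$, gives the case $\epsilon=0$.

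For $\epsilon>0$, define $g$ on $[0,T]$ by $g(0)=0$ and $g'(s)=2\epsilon\min(1,s^{-1/2})$. Then $g(s)\ge\epsilon s^{1/2}$ and $\int_0^sg\ge\epsilon s^{3/2}$ for $s\ge1$. The Cameron--Martin formula and H\"older's inequality give, for any set $E$ of paths,
\[ \PP(W+g\in E)\le\PP(W\in E)^{1-\epsilon}\exp\Big(\frac1{2\epsilon}\int_0^Tg'^2\Big)=\PP(W\in E)^{1-\epsilon}(eT)^{2\epsilon}.\qedhere \]
\end{proof}

\section{Exponential sums as martingales}\label{sec-mart}

In this section, we prove the arithmetic estimates behind Theorem \ref{thm3}. We realize $f(2),f(3),f(5),\dots$ as the successive displacements by $\pm1$ of a single real Brownian motion $\beta$, and let $\tau_p$ be the duration of the step that produces $f(p)$. The pairs $(f(p),\tau_p)$ are independent, with $\E\tau_p=1$ and $\|\tau_p\|_k\ll k$.

Throughout, $x\ge x'\ge4$ are powers of $2$, with $x$ large, and $J\subseteq(x/2,x]$, $J'\subseteq(x'/2,x']$ are intervals of integers. Put $\cL=\log x$ and
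\[ k=\cL^2,\quad D=\cL^{0.6},\quad\eta=e^{-\cL^{0.1}},\quad\Lambda=e^{\cL^{0.65}},\quad U=e^{\cL^{0.7}},\quad Y=e^{\cL^{0.9}}. \]
Each term of the list $\cL,\ \eta^{-1},\ k^D,\ \Lambda,\ U,\ Y,\ x$ exceeds every fixed power of the preceding one.

Write $n\in(x/2,x]$ as $\ell^2m$ with $m$ square-free. We call $n$ \emph{regular} if $\ell\le U$, $\omega(m)\le D$ and $P^+(m)>Y$. In that case $P^+(n)$ divides $n$ only once. Define
\[ S(J,\theta)=\sum_{n\in J}X_ne(n\theta),\qquad M(J,\theta)=\sum_{\substack{n\in J\\n\text{ regular}}}X_ne(n\theta)=\sum_pf(p)A_p, \]
where $f(p)A_p$ collects the terms with $P^+(n)=p$. Since $A_p$ depends only on smaller primes, $M=M(J,\theta)$ is the terminal value of a bounded continuous martingale, whose differential during the step $p$ is $A_p\dd\beta$. The total covariation of $M$ and $M'=M(J',\theta')$ is $[M,M']=\sum_p\tau_pA_pA_p'$.

We call $(\theta,\theta')$ \emph{admissible} if, for some $t\in\cT(x^{-4})$ and some independent choices of signs, $|\theta\pm t|\le x^{-1/4}$ and $|\theta'\pm t|\le x'^{-1/4}$.

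\begin{prop}\label{main}
There is an almost surely finite $x_*$ such that the following hold for all $x\ge x'\ge x_*$ and all $J,J'$.
\begin{enumerate}
\item For every real $\theta$, we have $|S(J,\theta)|\le\Lambda\sqrt x$.
\item For every admissible $(\theta,\theta')$, we have $|S(J,\theta)|\le\cL\sqrt x$, $|S(J,\theta)-M|\le\eta\sqrt x$, and
\begin{equation}\label{bracket}
\Big|[M,\overline{M'}]-\sigma^2\sum_{n\in J\cap J'}e(n(\theta-\theta'))\Big|\le\eta\sqrt{xx'}.
\end{equation}
In case \textup{(C)}, also $|[M,M']|\le\eta\sqrt{xx'}$.
\end{enumerate}
\end{prop}

Part (1) is of the same kind as the upper bound in \cite{BNR}. Let $L_w$ be the sum of the terms $n\le w$ of $L$. By partial summation, part (1) implies that almost surely, for every $\epsilon>0$ and uniformly in $w,t,h$,
\begin{equation}\label{holder}
L(t)-L_w(t)\ll w^{-1/2+\epsilon},\qquad L_w(t+h)-L_w(t)\ll|h|^{1/2-\epsilon}.
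\end{equation}
In particular, $L$ and $G^*$ are H\"older continuous of every order below $1/2$.

\subsection{Preparatory lemmata}
We call an event \emph{negligible} if its probability is $O_A(x^{-A})$ for every $A$. By Markov's inequality, $\{|F|>e\|F\|_k\}$ is negligible for any random variable $F$.

We record three elementary facts. First, for $t\in\cT(x^{-4})$ and $u\in\mathbb Z$,
\begin{equation}\label{dio}
0<|u|\le U^{10},\quad|\gamma-ut|\le x^{-1/10}\qquad\Longrightarrow\qquad\|\gamma\|>Y^{-1/3},
\end{equation}
because $\log(1/\|ut\|)\ll\cL^{7/8}$. Second, for $z\le2x$, at most $z(2\log\cL)^d/d!$ square-free $m\le z$ have $\omega(m)=d$. Hence
\begin{equation}\label{many}
\sum_{\substack{m\le z\\\omega(m)\ge j\cL^{0.1}/4}}\mu^2(m)\le z\eta^{25j}\quad(j\ge1),\qquad\sum_{\substack{m\le z\\\omega(m)>D}}\mu^2(m)\cL^{\omega(m)/2}\le ze^{-2D}.
\end{equation}
Third, let $\langle\cZ\rangle$ be the set of square-free products of primes in $\cZ$. Then
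\begin{equation}\label{legendre}
|\xi(n)|=\sum_{d\mid n,\ d\in\langle\cZ\rangle}\mu(d),\qquad\#(\langle\cZ\rangle\cap[1,w])\ll(\log3w)^{O(1)}.
\end{equation}

\begin{lem}\label{quad}
Let $(\theta,\theta')$ be admissible, let $\ell,\ell'\le U$ and $P\ge1$, and put $H=2x/P\ell^2$, $H'=2x'/P\ell'^2$. Let $c(m,m')$ be supported on square-free $m\le H$ and $m'\le H'$, each with at most $D$ prime factors. Suppose that $|c|\le1$, and that $|c(m,m')|\le U^{-1/3}$ unless
\begin{equation}\label{major}
\|q(m\ell^2\theta-m'\ell'^2\theta')\|\le Y^{-1/2}
\end{equation}
for some $1\le q\le U$. Then $\|\sum_{m\ne m'}c(m,m')f(m)f(m')\|_k\le U^{-1/4}\sqrt{HH'}$.
\end{lem}

\begin{proof}
Write $m=gu$ and $m'=gv$, with $u\ne v$ coprime and square-free, and restrict $g$ to a dyadic range $[\Gamma,2\Gamma)$. We claim that, for each $q$, at most $O(U^{-2}HH'/\Gamma)$ triples $(g,u,v)$ satisfy \eqref{major}.

Suppose first that $H/\Gamma\ge U^2$. For each $1\le r\le U^2$, the integers $g\ge0$ with $\|rqg\ell^2\theta\|\le2Y^{-1/2}$ include $0$, and by \eqref{dio} they are more than $U^4$ apart. Over all $r$, this accounts for $O(\Gamma/U^2)$ values of $g$ in our range. For every other $g$ and every $v$, the solutions $u\le H/\Gamma$ of \eqref{major} are more than $U^2$ apart. The claim follows in this case.

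Suppose now that $H/\Gamma<U^2$. Then $u\le U^2$, and $v\le U^4$ because $H'\le U^2H$. If there are any triples, then $H'\ge\Gamma>H/U^2$, so $x'\ge x/U^4$. Since $u\ne v$ are square-free, $u\ell^2\ne\pm v\ell'^2$. For fixed $u,v$, it therefore follows from \eqref{dio} that the solutions $g\ge0$ of \eqref{major}, which include $0$, are more than $U^2$ apart. This proves the claim.

Summing over $q$, we find that $\sum_{g,u,v}|c(gu,gv)|^2\ll U^{-2/3}HH'/\Gamma$. We have $f(m)f(m')=f(uv)$, and each value of $uv$ arises from at most $4^D$ pairs $(u,v)$. By Proposition \ref{bonami} and the Cauchy--Schwarz inequality, the range $[\Gamma,2\Gamma)$ contributes at most
\[ (2k)^D\sum_g\Big(\sum_{u,v}|c(gu,gv)|^2\Big)^{1/2}\ll(2k)^DU^{-1/3}\sqrt{HH'} \]
to the norm. There are $O(\cL)$ ranges.
\end{proof}

\subsection{The irregular integers}
\begin{lem}\label{irreg}
For each real $\theta$, the event $|S(J,\theta)|>\frac12\Lambda\sqrt x$ is negligible. For each admissible $(\theta,\theta')$, the event $|S(J,\theta)-M|>\eta^2\sqrt x$ is negligible.
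\end{lem}

\begin{proof}
We divide the irregular $n=\ell^2m$ into three classes.

\emph{Many prime factors.} Consider the terms with $\omega(m)>D$. Apply Proposition \ref{bonami} with exponent $\cL^{1/2}$ for each $\ell$, and use \eqref{many}. The sum of these terms has $L^{\sqrt{\cL}}$ norm $O(\cL e^{-D}\sqrt x)$. It therefore exceeds $e^{-D/2}\sqrt x$ with probability at most $\exp(-\cL^{1.1}/3)$. In the same way, the sum of all terms with $\omega(m)\le D$ has $L^k$ norm $O(\cL k^{D/2}\sqrt x)$. This proves the first assertion. From now on, $\omega(m)\le D$.

\emph{A large square factor.} The terms with $\ell>U$ have sum $\sum_mX_mR_m$, where
\[ R_m=\sum_{\ell>U,\ \ell^2m\in J}\xi(\ell)^2e(m\ell^2\theta). \]
Put $z=\sqrt{x/m}$; we may assume that $z>U$. In case (C), $R_m\ll z/\Lambda$. In case (R), insert \eqref{legendre}, estimate the terms $d>\Lambda$ trivially, and apply Proposition \ref{weyl} with $W=\Lambda^2$ to the others. This gives $R_m\ll z\cL^{O(1)}/\Lambda$, unless
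\[ \|m\gamma\|\le\Lambda^2/z,\qquad\gamma=qd^2\theta, \]
for some $q\le\Lambda^2$ and $d\le\Lambda$.

Fix $q$ and $d$. Exceptional $m\le Y$ satisfy $\|m\gamma\|\le Y^{-1/2}$, so by \eqref{dio} they are more than $U$ away from each other and from $0$. For larger $m$, choose a reduced fraction $a/r$ with $r\le Y^{1/2}$ and $|r\gamma-a|\le Y^{-1/2}$. Then $r>U$ by \eqref{dio}, and any $r$ consecutive integers contain $O(r\Lambda^2/U)$ solutions of $\|m\gamma\|\le\Lambda^2/U$. Summing over $q$ and $d$, there are $O(w\Lambda^5/U)$ exceptional $m\le w$, for every $w$. For these we use $|R_m|\le z$. Altogether $\sum|R_m|^2\ll x\cL^{O(1)}/\Lambda^2$, and Proposition \ref{bonami} gives $\|\sum X_mR_m\|_k^2\ll x/\Lambda$.

\emph{No large prime factor.} Finally, fix $\ell\le U$ and consider the terms with $P^+(m)\le Y$. Write $m=ab$, where $b$ is the product of the $j$ largest prime factors of $m$, and $j$ is minimal subject to $b>Y$. Then $b\le Y^2$, $a>\sqrt x$ and $P^+(a)<P^-(b)\le Y^{2/j}$. Hence $\omega(a)\ge j\cL^{0.1}/4$.

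Let $T$ be the sum of the terms with a given $j\le D$ and with $b$ in a given dyadic range $(P/2,P]$. Let $\mathcal A$ be the set of square-free $a\le2x/P\ell^2$ with $j\cL^{0.1}/4\le\omega(a)\le D-j$. Apply \eqref{iterate} to $T$. For each $b$ that occurs, the inner sum runs over $a\in\mathcal A$ with $ab\ell^2\in J$ and $P^+(a)<P^-(b)$. The indicator of the last condition is
\[ \int_0^1e\big(\alpha(P^-(b)-P^+(a))\big)\sum_{1\le r\le x}e(-r\alpha)\dd\alpha, \]
and the kernel has $L^1$ norm $O(\cL)$. By Minkowski's inequality, followed by extending the sum to all integers $b\in(P/2,P]$,
\[ \|T\|_k^2\ll k^{2j}\cL^2\sup_\alpha\bigg\|\sum_{P/2<b\le P}\Big|\sum_{a\in\mathcal A,\ ab\ell^2\in J}X_ae(ab\ell^2\theta-\alpha P^+(a))\Big|^2\bigg\|_k. \]
Expand the square. For fixed $a,a'$, the sum over $b$ is a geometric series with ratio $e((a-a')\ell^2\theta)$. After division by $P>Y$, the terms $a\ne a'$ therefore satisfy the hypotheses of Lemma \ref{quad}, with $(x',\ell',\theta')=(x,\ell,\theta)$. The diagonal is at most $P\,\#\mathcal A$, which \eqref{many} bounds. Thus
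\[ \|T\|_k^2\ll k^{2j}\cL^2\big(\eta^{25j}+U^{-1/4}\big)x/\ell^2\ll\eta^{20}x/\ell^2. \]
Summing the norms over $j$, $P$ and $\ell$ gives $O(\eta^9\sqrt x)$, which completes the proof.
\end{proof}

\subsection{Computing the covariations}
\begin{lem}\label{cov}
For each admissible $(\theta,\theta')$, the left-hand side of \eqref{bracket} has $L^k$ norm $O(\eta^2\sqrt{xx'})$. In case \textup{(C)}, so does $[M,M']$.
\end{lem}

\begin{proof}
Proposition \ref{bonami} gives $\|A_p\|_{2k}\le\Lambda\sqrt{x/p}$ and $\|A_p'\|_{2k}\le\Lambda\sqrt{x'/p}$. By Proposition \ref{burk},
\[ \Big\|\sum_{p>Y}(\tau_p-1)A_p\overline{A_p'}\Big\|_k\ll k^2\Lambda^2\sqrt{xx'/Y}, \]
and likewise without the conjugation. We may therefore replace each $\tau_p$ by $1$.

Expand $\sum_pA_p\overline{A_p'}$, writing the two indices as $p\ell^2m$ and $p\ell'^2m'$ with $m,m'$ square-free. Fix $\ell,\ell'$ and a dyadic range $P/2<p\le P$, where $P>Y$. Up to a factor of modulus at most $1$, the coefficient of $f(m)f(m')$ is the sum of $e(p(m\ell^2\theta-m'\ell'^2\theta'))$ over the primes $p\notin\cZ$ in an interval. By Proposition \ref{weyl} with $W=U$, Lemma \ref{quad} applies to this coefficient divided by $P$. Summing over $P,\ell,\ell'$, the terms $m\ne m'$ have norm $O(\cL^3U^{-1/4}\sqrt{xx'})$.

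For $\sum_pA_pA_p'$ in case (C), the sums over primes carry the weight $\xi(p)^2$ and are all $O(P^{2/3})$. Lemma \ref{quad} applies again, and the terms $m=m'$ are trivially $O(\cL^2Y^{-1/3}\sqrt{xx'})$. This proves the second assertion.

The terms $m=m'$ of $\sum_pA_p\overline{A_p'}$ are deterministic. With $s=pm$, their sum is
\[ \sum_{\ell,\ell'}\xi(\ell)^2\,\overline{\xi(\ell')}^{\,2}\sum_s\mu^2(s)|\xi(s)|\,e\big(s(\ell^2\theta-\ell'^2\theta')\big), \]
where $s\ell^2\in J$ and $s\ell'^2\in J'$ are regular. This is empty unless $x'\ge x/2U^2$. In that case, \eqref{many} lets us drop the conditions on $\omega(s)$ and $P^+(s)$ at a cost of $O(\cL^2\eta^{25}\sqrt{xx'})$.

For $\ell\ne\ell'$, write $\mu^2(s)|\xi(s)|=\sum_{d\mid s}\lambda_d$. Here $|\lambda_d|\le1$, and $\lambda_d$ is supported on squares times elements of $\langle\cZ\rangle$, of which there are $O(w^{2/3})$ up to $w$. The terms $d>U$ contribute $O(\cL^2U^{-1/3}\sqrt{xx'})$ in total. Each $d\le U$ gives a geometric series, which is $O(Y^{1/3})$ by \eqref{dio}.

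For $\ell=\ell'$, we obtain $\sum_{n\in J\cap J'}|\xi(n)|e(n\gamma)$ with $\gamma=\theta-\theta'$, up to an error $O(\sqrt{xx'}/U)$. By \eqref{legendre},
\[ |\xi(n)|-\sigma^2=\sum_{d\in\langle\cZ\rangle}\mu(d)\Big(\mathbf 1_{d\mid n}-\frac1d\Big),\qquad\mathbf 1_{d\mid n}-\frac1d=\frac1d\sum_{a=1}^{d-1}e\Big(\frac{an}d\Big). \]
We may assume that $x=x'$. The terms $d>U$ contribute $O(xU^{-1/2})$. Now $\gamma$ is within $2x^{-1/4}$ of $0$ or of $\pm2t$. For $d\le U$ we thus have $\|\gamma+a/d\|\ge1/(UY^{1/3})$, trivially in the first case and by \eqref{dio} in the second. These terms contribute $O(Y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
For fixed $J,J',\theta,\theta'$, every asserted inequality holds with half its right-hand side, outside a negligible event. This is immediate from Lemmata \ref{irreg} and \ref{cov}, except for $|S(J,\theta)|\le\cL\sqrt x$. For that bound, Lemma \ref{cov} shows that $[M,\overline M]>x$ is negligible, and the exponential inequality for continuous martingales gives
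\[ \PP\big(|M|>\tfrac14\cL\sqrt x,\ [M,\overline M]\le x\big)\le4e^{-\cL^2/64}. \]

The event $\max_{p\le x}\tau_p>x$ is also negligible. Outside it, all the quantities involved are Lipschitz in $(\theta,\theta')$ with constant $O(x^5)$. It thus suffices to take $\theta$ in an $x^{-10}$-net of $[0,1]$ for part (1), and $(\theta,\theta')$ in an $x^{-10}$-net of the set of admissible pairs for part (2). There are $x^{O(1)}$ choices in all, and the Borel--Cantelli lemma finishes the proof.
\end{proof}

\section{The invariance principle}\label{sec-inv}

In this section, we prove Theorem \ref{thm3} by coupling Haar coefficients. Fix a small $\rho$ and $t\in\cT(\rho)$. Put $j_0=\lceil\frac12\log_2(1/\rho)\rceil$ and $K_j=\exp(j^{1/11})$.

\subsection{Haar coefficients}
For a dyadic interval $I\subseteq[-1,1]$ of level $j$, let $\psi_I$ be its $L^2$-normalized Haar function, and put
\[ V_I=\int\psi_I(s-t)\dd L(s)=\sum_nX_nw_I(n),\qquad w_I(n)=\int\psi_I(s-t)\phi(ns)\dd s. \]
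Let $M_I$ be the part of this sum over the regular $n$ in the blocks $(x/2,x]$ with $2^{j/2}<x\le2^{2j}$. It is real in case (R). Call $I$ \emph{central} if $I\subseteq[-2^{-j/2},2^{-j/2}]$.

\begin{lem}\label{haar}
There is an almost surely finite $j_*$, not depending on $t$ or $\rho$, such that for all central $I,I'$ of levels $j\ge j'\ge\max(j_0,j_*)$,
\[ |V_I|\le j^3,\qquad|V_I-M_I|\le K_j^{-20},\qquad\big|[M_I,\overline{M_{I'}}]-\sigma^2\mathbf 1_{I=I'}\big|\le K_j^{-20}. \]
In case \textup{(C)}, also $|[M_I,M_{I'}]|\le K_j^{-20}$.
\end{lem}

\begin{proof}
Let $N=2^j$ and $N'=2^{j'}$. On a block $(x/2,x]$, the function $w_I(n)$ is an integral of functions $\mathbf 1_J(n)e(n\theta)$, with $\theta\in\pm(t+I)$, against a measure of total variation
\begin{equation}\label{mass}
\ll\min(N^{-1/2},N^{1/2}/x)\le x^{-1/2}.
\end{equation}
For $x\le N$ this is the definition of $w_I$. For $x>N$, evaluate the integral and remove the factor $1/n$ by partial summation.

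By Proposition \ref{main}(1), the blocks with $x\le\sqrt N$ or $x>N^2$ contribute $O(N^{-1/5})$ to $V_I$, once $N\ge x_*^4$. On the other blocks, $t\in\cT(N^{-2})\subseteq\cT(x^{-4})$ and $|\theta\pm t|\le x^{-1/4}$, so Proposition \ref{main}(2) applies. The resulting errors are $O(j^2\exp(-(j/3)^{0.1}))$, which is smaller than every fixed power of $1/K_j$. This proves all the assertions, except that the main term of $[M_I,\overline{M_{I'}}]$ appears as $\sigma^2\sum w_I(n)w_{I'}(n)$, summed over the blocks retained for both intervals.

The omitted $n$ satisfy $n\le\sqrt N$ or $n>N'^2$. By \eqref{mass} and the Cauchy--Schwarz inequality, they contribute
\[ \ll N^{-1/4}+\min\big(N'^{-1/2},\,j\sqrt{N'/N}\big)\ll jN^{-1/4}. \]
Since $t\in\cT(N'^{-2})$, both $t+I$ and $t+I'$ lie in the same half of $[0,1]$ as $t$. The functions $\phi(ns)$, together with a constant if $\phi$ is the cosine, form an orthonormal basis of $L^2$ of that half. As $\psi_I$ has mean zero, Parseval's identity shows that the complete sum is $\mathbf 1_{I=I'}$.
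\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
Adjoin to the probability space independent standard Gaussians $(g_i)_{i\ge1}$ and an independent two-sided Brownian motion $B^0$, with Haar coefficients $\gamma_I^0=\int\psi_I\dd B^0$. These do not depend on $t$ or $\rho$. By \eqref{holder} and the Borel--Cantelli lemma, there is an almost surely finite $C_*$ that bounds $|L|$ and $|B^0(\pm1)|$ and satisfies
\[ |g_i|\le C_*\log2i,\qquad|\gamma_I^0|\le C_*(j+1),\qquad|V_I|\le C_*2^{j/10} \]
for all $i$, all $t$, and all $I$ of any level $j\ge0$. We choose $\rho_*$ so that $\rho\le\rho_*$ forces $j_0$ to exceed $j_*$, $C_*$ and a large constant. We describe case (R). In case (C), one uses the two coordinates $\sqrt2\operatorname{Re}M_I$ and $\sqrt2\operatorname{Im}M_I$ in place of $M_I$.

\emph{Completing the covariance.} This step is an infinite-dimensional version of the argument in \cite[Theorem 2.1]{ZZ}. Let $\mathcal I$ be the set of dyadic $I$ of level $j\ge j_0$ with $I\subseteq[-K_j2^{-j},K_j2^{-j}]$, enumerated by increasing level. These intervals are central. Let $\mathbf M(s)$ be the sequence of continuous martingales with terminal values $(M_I)_{I\in\mathcal I}$, and let $R(s)$ be its covariation matrix. Let $\Sigma$ be the diagonal matrix with entries $\sigma^2+K_j^{-10}$. We compare infinite matrices as quadratic forms on finitely supported vectors.

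Define the stopping time $T=\inf\{s:R(s)\not\le\Sigma\}\le\infty$. By continuity, $\Sigma-R(T)\ge0$. Write $\Sigma-R(T)=\Theta\Theta^{\mathsf T}$ with $\Theta$ lower triangular (the Cholesky factorization), and put $\mathcal G=\mathbf M(T)+\Theta g$. For finitely supported real $\lambda$, integrating over $g$ first gives
\[ \E e^{i\lambda\cdot\mathcal G}=e^{-\lambda^{\mathsf T}\Sigma\lambda/2}\,\E\exp\big(i\lambda\cdot\mathbf M(T)+\tfrac12\lambda^{\mathsf T}R(T)\lambda\big)=e^{-\lambda^{\mathsf T}\Sigma\lambda/2}, \]
because the exponential martingale is bounded up to time $T$. Hence the variables $\gamma_I=\mathcal G_I/\Sigma_{II}^{1/2}$ are exactly independent standard Gaussians.

Suppose that $\rho\le\rho_*$. By Lemma \ref{haar}, the absolute values in a row of $R(\infty)-\sigma^2\mathrm{Id}$ of level $j$ have sum $O(\sum_{j'}K_{j'}K_{\max(j,j')}^{-20})$, which is less than $K_j^{-10}$. By diagonal dominance, $R(s)\le R(\infty)\le\Sigma$ for all $s$, so $T=\infty$. A row of $\Theta$ of level $j$ has $O(jK_j)$ nonzero entries, and its squared norm is at most $2K_j^{-10}$. Hence $|(\Theta g)_I|\le K_j^{-4}$, and Lemma \ref{haar} gives
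\begin{equation}\label{close}
|V_I-\sigma\gamma_I|\le K_j^{-1}\qquad(I\in\mathcal I).
\end{equation}

\emph{Summing the series.} Put $\gamma_I=\gamma_I^0$ for $I\notin\mathcal I$. Let $B$ be obtained from $B^0$ by replacing its Haar coefficients on $[-1,1]$ with the $\gamma_I$. By the L\'evy--Ciesielski construction, $B$ is a two-sided Brownian motion. Suppose that $|h|\le\rho\le\rho_*$, with $2^{-n-1}<|h|\le2^{-n}$, so that $C_*\le j_0\le n/2+1$. Then
\[ L(t+h)-L(t)-\sigma B(h)=O(n|h|)+\sum_I(V_I-\sigma\gamma_I)\int_0^h\psi_I. \]
At each level $j$, only the interval $I\ni h$ contributes, and $|\int_0^h\psi_I|\le\min(2^{-j/2},2^{j/2}|h|)$. The levels $j\le n/2+1$ and $j>3n/2$ contribute $O(n|h|^{0.6})$, by the bounds defining $C_*$. Among the remaining levels, those with $I\in\mathcal I$ contribute $O(|h|^{1/2}K_{n/2}^{-1})$, by \eqref{close}. For the others, $2^{-j}\le2|h|/K_j$ and $I$ is central, so they contribute $O(n^3|h|^{1/2}K_{n/2}^{-1/2})$ by Lemma \ref{haar}. All these implied constants are deterministic, and the theorem follows. \qed

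\section{The dimension}\label{sec-dim}

In this section, we bound the time that $G^*$ spends in a small disc. Whenever $G^*$ appears, we are in case (R) with $\phi(s)=2\cos2\pi s$.

\subsection{The moving frame}
Integration by parts in \eqref{Gdef} gives
\begin{equation}\label{tube}
e(-t)\big(G^*(t+h)-G^*(t)\big)=L(t+h)-L(t)+O\Big(|h|\sup_{|s|\le|h|}|L(t+s)-L(t)|\Big).
\end{equation}
For $z\in\mathbb C$, write $e(-t)(G^*(t)-z)=u_z(t)+iv_z(t)$. Since $L$ is real,
\begin{equation}\label{frame}
\mathrm du_z=\mathrm dL+2\pi v_z\dd t,\qquad v_z'=-2\pi u_z.
\end{equation}
Locally, $(u_z,v_z)$ therefore resembles a Brownian motion together with its integral.

Fix $\rho$ and work on the event $\{\rho\le\rho_*\}$. At the end of each argument, we let $\rho\to0$ along a sequence. For each dyadic interval $I$ that meets $\cT(\rho)$, choose $t_I\in I\cap\cT(\rho)$ and put $B_I=B^{t_I,\rho}$. By the Borel--Cantelli lemma, $\sup_{|h|\le2|I|}|B_I(h)|\le n^{2/3}|I|^{1/2}$ for all such $I$ of large level $n$. Theorem \ref{thm3} then shows that, uniformly for $t\in\cT(\rho)$ and small $|h|$,
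\begin{equation}\label{modulus}
|L(t+h)-L(t)|\le|h|^{1/2}(\log1/|h|)^{3/4}.
\end{equation}

\subsection{Counting visits}
\begin{lem}\label{visits}
Fix $A\ge1$, let $n$ be large, and let $K\in[n,n^A]$ be an integer. Let $W$ be a real Brownian motion, and let $s$ run over $\{0,1/K,\dots,1\}$. Outside an event of probability $O(e^{-n^2/3})$, the following hold for all $a,b$.
\begin{enumerate}
\item At most $n^4K^{1/2}$ values of $s$ satisfy $|W(s)-a|\le nK^{-1/2}$.
\item At most $n^5$ of those also satisfy $|\int_0^sW-as-b|\le nK^{-3/2}$.
\end{enumerate}
For complex $W$, the bound in \textup{(1)} may be replaced by $n^5$.
\end{lem}

\begin{proof}
We may assume that $\sup_{[0,1]}|W|\le n$. After doubling the tolerances, it then suffices to treat $n^{O(1)}$ pairs $(a,b)$, on a grid of mesh $K^{-2}$. Fix one pair, and let $Z$ be the count in question. Given the path up to time $s$, the time $s+d/K$ is counted with probability $O(nd^{-1/2})$, $O(n^2d^{-2})$ or $O(n^2d^{-1})$ in the three cases. This follows from scaling, since $(W(1),\int_0^1W)$ has a bounded density. Let $\mu\ge1$ be the sum of these bounds over $1\le d\le K$. Then $\E\binom Zr\le(K+1)\mu^r$, and so $\PP(Z\ge e\mu r)\le(K+1)e^{-r}$. Take $r=n^2$.
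\end{proof}

\begin{lem}\label{count}
Almost surely on $\{\rho\le\rho_*\}$, the following hold for every $\epsilon>0$, uniformly in $z$, in the dyadic interval $I$, and in $h=2^{-m}\le|I|$.
\begin{enumerate}
\item The set $\{t\in I\cap\cT(\rho):|L(t)-z|\le h^{1/2}\}$ meets $O((|I|/h)^{1/2}h^{-\epsilon})$ dyadic intervals of length $h$ in case \textup{(R)}, and $O(h^{-\epsilon})$ in case \textup{(C)}.
\item The set $\{t\in\cT(\rho):|G^*(t)-z|\le h^{3/2}\}$ meets $O(h^{-\epsilon})$ such intervals.
\end{enumerate}
\end{lem}

\begin{proof}
In either part, call a dyadic interval \emph{marked} if it contains a $t\in\cT(\rho)$ that satisfies the stated inequality, with $h$ equal to the length of that interval. Ancestors of marked intervals are marked.

Fix a large $A$. Let $I=[t_0,t_0+\Delta]$ be an interval of large level $n$ that meets $\cT(\rho)$, and let $K$ be the power of $2$ in $(n^A/2,n^A]$. By Theorem \ref{thm3},
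\[ L(t_0+s\Delta)-L(t_0)=\sigma\Delta^{1/2}\big(W(s)+O(K^{-2})\big)\qquad(0\le s\le1), \]
where $W$ is a standard Brownian motion obtained by shifting and rescaling $B_I$. By the Borel--Cantelli lemma, the conclusions of Lemma \ref{visits} hold for all these $W$ once $n$ is large.

Consider a marked subinterval of length $\Delta/K$, with left endpoint $t_0+s\Delta$. In part (1), \eqref{modulus} gives $|W(s)-a|\le nK^{-1/2}$, with $a$ depending only on $I$ and $z$. In part (2), \eqref{tube} and \eqref{modulus} give $|G^*-z|\ll n\Delta^{1/2}$ on $I$. By \eqref{frame}, there are then $a,b$, depending only on $I$ and $z$, such that
\begin{align*}
u_z(t_0+s\Delta)&=\sigma\Delta^{1/2}\big(W(s)-a+O(K^{-2})\big),\\
v_z(t_0+s\Delta)&=-2\pi\sigma\Delta^{3/2}\Big(\int_0^sW-as-b+O(K^{-2})\Big).
\end{align*}
On the marked subinterval, $|u_z|\le|G^*-z|\ll n^{3/4}(\Delta/K)^{1/2}$, and hence $v_z\ll n^{3/4}(\Delta/K)^{3/2}$ by \eqref{frame}. Thus $s$ satisfies both inequalities of Lemma \ref{visits}.

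It follows that $I$ has at most $n^4K^{1/2}$ marked subintervals of length $\Delta/K$ in case (R) of part (1), and at most $n^5$ in the other cases. Now iterate, noting that $n^5\le K^{6/A}$. The initial levels cost a bounded factor, and the last incomplete step costs at most $m^A$. Taking $A>6/\epsilon$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}\textup{(1)}]
By \eqref{holder} and \eqref{tube}, an interval of length $h$ is mapped into a rectangle with sides $O(h^{1/2-\epsilon})$ and $O(h^{3/2-\epsilon})$. So $O(h^{-2-2\epsilon})$ discs of radius $h^{3/2}$ cover the curve, and its upper Minkowski dimension is at most $4/3$.

For the lower bound, let $r$ be small, and choose a dyadic $h$ with $r\le h^{3/2}<3r$. By Lemma \ref{count}(2), the set $E=\{t\in\cT(\rho):|G^*(t)-z|\le r\}$ meets $O(h^{-\epsilon})$ dyadic intervals $I'$ of length $h$. By \eqref{tube} and \eqref{modulus}, each $L(E\cap I')$ has diameter $O(r\log1/r)$. Applying Lemma \ref{count}(1) to subintervals of $I'$ of length $\asymp r^2$, we obtain
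\[ |E|\ll h^{-\epsilon}\cdot\log(1/r)\cdot(h/r^2)^{1/2}r^{-2\epsilon}\cdot r^2\ll r^{4/3-3\epsilon}, \]
uniformly in $z$. Any given interval $I$ meets $\cT(\rho)$ in positive measure for small $\rho$. The mass distribution principle, applied to the image of Lebesgue measure on $I\cap\cT(\rho)$, gives $\dim G^*(I)\ge4/3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Both upper bounds follow from \eqref{holder}. In case (R), apply Lemma \ref{count}(1) with intervals of lengths $r$ and $r^2$. It shows that the times in $\cT(\rho)$ at which the graph lies in a given square of side $r$ have measure $O(r^{3/2-2\epsilon})$, and the mass distribution principle applies.

In case (C), the same lemma covers the preimage in $\cT(\rho)$ of a disc of radius $r$ by $O(r^{-2\epsilon})$ intervals of length $r^2$. Hence $\dim(E\cap\cT(\rho))\le\frac12\dim L(E)$ for all $E$. Let $\rho\to0$, and recall that $\dim([0,1]\setminus\cT)=0$.
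\end{proof}

\section{The outline and the cusps}\label{sec-cusps}

In this section, we complete the proof of Theorem \ref{thm1}, keeping the notation of section \ref{sec-dim}.

\subsection{The outline}
\begin{lem}\label{winding}
If $z\in\partial\mathcal U\setminus\{0,1\}$, then $v_z$ changes sign only finitely often on $[0,1]$.
\end{lem}

\begin{proof}
For $\zeta\in\mathcal U$, let $\Phi(\zeta)$ be the total change of $\arg(G^*(t)-\zeta)$ over $[0,1]$. By \eqref{frame}, the nonvanishing function $u_\zeta+iv_\zeta$ crosses the real axis clockwise at every zero of $v_\zeta$. Its argument changes by $\Phi(\zeta)-2\pi$ in total, so $v_\zeta$ has at most $3+|\Phi(\zeta)|/\pi$ zeros.

Every boundary point of a complementary component of a continuous curve is accessible from that component \cite[Chapter VI]{Wh}. Let $\zeta\to z$ along a path in $\mathcal U$. Since $G^*(0)=0$ and $G^*(1)=1$, the function $\Phi$ is a continuous branch of $\arg(1-1/\zeta)$, so it stays bounded along this path. Thus $v_z$ is a uniform limit of functions with a bounded number of zeros.
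\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}\textup{(2)}]
Let $E$ be the set of $t_0$ such that $v_{G^*(t_0)}$ does not change sign on some interval $(t_0,t_0+\delta)$, nor on some interval $(t_0-\delta,t_0)$. We claim that $\dim E\le1/2$. By \eqref{frame} and \eqref{holder},
\[ v_{G^*(t_0)}(t_0+h)=-2\pi\int_{t_0}^{t_0+h}(L(s)-L(t_0))\dd s+O(|h|^{2.4}). \]

Fix a small $\epsilon>0$. Let $t_0\in E\cap\cT(\rho)$, and let $I\ni t_0$ have level $n$. By \eqref{modulus}, moving the base point from $t_0$ to $t_I$ changes the integral by $O(n^{-1/4}|h|^{3/2})$ when $|h|\ge n^22^{-n}$. By Theorem \ref{thm3}, there is therefore a rational $\delta>0$ such that, for all large $n$, the following holds: on each of the two intervals $n^22^{-n}\le|h|\le\delta$, for one choice of sign,
\[ \pm\int_0^hB_I\ge-\epsilon|h|^{3/2}\quad\text{throughout.} \]
The two halves of $B_I$ are independent. For fixed $I$ and $\delta$, Lemma \ref{persist} shows that this event has probability $O((2^n/n^2)^{-1/2+6\epsilon})$. Almost surely, it therefore holds for at most $2^{(1/2+7\epsilon)n}$ intervals of each large level $n$. This proves the claim.

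Let $F=\{t:G^*(t)\in\partial\mathcal U\}$. The times at which $G^*\in\{0,1\}$ have dimension $0$, by Lemma \ref{count}(2). So Lemma \ref{winding} gives $\dim F\le1/2$. The projection of $\partial\mathcal U=G^*(F)$ to the real axis contains an interval. Together with H\"older continuity, this gives
\[ 1\le\dim\partial\mathcal U\le2\dim F\le1.\qedhere \]
\end{proof}

\subsection{Local extrema at irrational times}
We treat local minima; the arguments for maxima are identical.

\begin{lem}\label{bessel}
Almost surely, $|L(t_0+h)-L(t_0)|=|h|^{1/2+o(1)}$ as $h\to0$, at every local extremum $t_0\in\cT$.
\end{lem}

\begin{proof}
Put $\Delta=2^{-n}$, $\delta_n=\exp(-\frac12n^{1/12})$ and $r_n=\exp(-n^{1/13})$. Suppose that the assertion fails at a local minimum $t_0\in\cT(\rho)$. Then, for infinitely many $n$, there is a $t_1$ with $4\Delta\le|t_1-t_0|\le8\Delta$ and $L(t_1)-L(t_0)\le\delta_n\Delta^{1/2}$. Let $I\ni t_0$ have level $n$. For large such $n$, Theorem \ref{thm3} and \eqref{modulus} show that $B=B_I$ satisfies
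\begin{gather}
\Big|\min_{|h|\le\Delta}B(h)-\min_{2\Delta\le|h|\le9\Delta}B(h)\Big|\le\frac3\sigma\delta_n\Delta^{1/2},\label{E1}\\
B(\pm(9\Delta+h))-B(\pm9\Delta)\ge-h^{1/2}/n\qquad(n^4\Delta\le h\le r_n,\text{ both signs}).\label{E2}
\end{gather}

For fixed $I$, these two events are independent. In \eqref{E1}, the second minimum is attained on one of the two sides. The difference between the minimum on that side and the first minimum is the Gaussian increment $B(\pm2\Delta)-B(\pm\Delta)$ plus an independent variable. So \eqref{E1} has probability $O(\delta_n)$. By Lemma \ref{persist} with $\epsilon=1/n$, the event \eqref{E2} has probability $O(n^4\Delta/r_n)$. The sum over all $I$ of level $n$ is $O(n^4\delta_n/r_n)$, which is summable in $n$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{lem}\label{liouville}
Almost surely, every irrational local extremum of $L$ in $(0,1)$ lies in $\cT$.
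\end{lem}

\begin{proof}
Let $a/q\in(0,1)$ be reduced, with $q$ large. Put $\rho_q=\exp(-(\log q)^{1.21})$ and $\lambda_q=\exp(-(\log q)^{1.22})$. On $[a/q,a/q+\lambda_q]$ we have $\|ut\|\ge1/2q$ for $1\le u<q$, so the conditions defining $\cT(\rho_q)$ hold for these $u$. The conditions for $u\ge q$ exclude a set of measure at most $2\sum_{u\ge q}\exp(-(\log u)^{5/4})<\lambda_q$. We may thus choose $t_{a/q}\in\cT(\rho_q)$ in this interval. Let $B_{a/q}$ be the Brownian motion that Theorem \ref{thm3} attaches to $(t_{a/q},\rho_q)$.

An irrational $t_0\notin\cT$ lies within $\lambda_q$ of infinitely many reduced fractions $a/q$. If it is a local minimum, then \eqref{holder} gives $L(t_{a/q}+h)-L(t_{a/q})\ge-\lambda_q^{1/3}$ for $0\le h\le\rho_q$, once $q$ is large. Hence $B_{a/q}(h)\ge-h^{1/2}/12$ on $[\lambda_q^{1/2},\rho_q]$. By Lemma \ref{persist}, this has probability $O((\lambda_q^{1/2}/\rho_q)^{1/4})=O(q^{-3})$. Almost surely, it occurs for only finitely many fractions.
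\end{proof}

\subsection{Rational times}
Theorem \ref{thm3} does not apply at rational times. There we compare the Mellin transform of an increment of $L$ with that of its absolute value, in the manner of Landau; see \cite{AHZ} for this method in the setting of random multiplicative functions.

\begin{lem}\label{rational}
Let $t_0=a/q\in(0,1)$. Almost surely, $F(h)=L(t_0+h)-L(t_0)$ takes both signs on every interval $(0,\delta)$.
\end{lem}

\begin{proof}
Let $\mathcal E$ be the event that it does not. For small $\epsilon>0$, put $s=\frac12+\epsilon$, $\lambda=\sqrt{\log1/\epsilon}$, and
\[ R_\epsilon=\epsilon^{1/2}\int_0^1|F(h)|h^{\epsilon-3/2}\dd h. \]
We shall show that, for some $c_q>0$,
\begin{equation}\label{two}
\liminf_{\epsilon\to0}\PP(R_\epsilon\le\delta)\ge c_q\PP(\mathcal E)\quad\text{for all }\delta>0,\qquad\lim_{\delta\to0}\limsup_{\epsilon\to0}\PP(R_\epsilon\le\delta)=0.
\end{equation}
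Together these force $\PP(\mathcal E)=0$.

We have $F(h)=\operatorname{Im}\sum X_ne(nt_0)(e(nh)-1)/\pi n$, and \eqref{holder} justifies termwise integration. Sorting $n$ by $(n,q)$ and expanding in Dirichlet characters, we get
\[ \int_0^\infty F(h)h^{\epsilon-3/2}\dd h\ll\Big|\sum_n\frac{X_ne(nt_0)}{n^s}\Big|\ll\sum_{r\mid q}\sum_{\chi\bmod r}\Big|\sum_n\frac{X_n\chi(n)}{n^s}\Big|. \]
The Euler products converge almost surely for $\operatorname{Re}s>1/2$. So the term indexed by $\chi$ is
\[ \ll\epsilon^{-1/2}\exp\Big(\operatorname{Re}\sum_b\chi(b)Z_b\Big),\qquad Z_b=\sum_{p\equiv b\bmod q}\frac{X_p}{p^s}, \]
where $b$ runs over the reduced classes modulo $q$. As $\epsilon\to0$, the variables $Z_b/\lambda$ converge in law to independent nondegenerate Gaussians, even after conditioning on finitely many $X_p$. Let $\mathcal A_\epsilon$ be the event that $Z_1\le-q\lambda$ and $|Z_b|\le\lambda$ for all $b\ne1$. Then $\PP(\mathcal A_\epsilon)\to c_q>0$. Approximating $\mathcal E$ by events that depend on finitely many primes, we see that $\PP(\mathcal A_\epsilon\cap\mathcal E)\to c_q\PP(\mathcal E)$. On $\mathcal A_\epsilon\cap\mathcal E$ we have $R_\epsilon\ll e^{-\lambda}+\epsilon^{1/2}$, with a random constant independent of $\epsilon$. This proves the first half of \eqref{two}.

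For the second half, we claim that
\begin{equation}\label{anti}
\lim_{\delta\to0}\limsup_{x\to\infty}\PP\big(|F(1/x)|\le\delta(x\log x)^{-1/2}\big)=0.
\end{equation}
Truncate the series at $n\le x^{3/2}$, which by \eqref{holder} changes it by $O(x^{-2/3})$. Condition on all the $f(p)$ except those with $x<p\le2x$, $p\equiv1\bmod q$ and $p\notin\cZ$. The truncated series is affine in the remaining signs. With $w=x^{3/2}/p$, the coefficient of $f(p)$ is
\[ \frac1p\big(L_w(t_0+p/x)-L_w(t_0)\big)=\frac1p\big(F(p/x)+o(1)\big). \]
Let $\mathcal B$ be the event that at least $\kappa x/\log x$ of these coefficients exceed $\kappa/x$ in modulus. It depends only on the primes up to $\sqrt x$. As $F$ is continuous, $1$-periodic and not identically zero, the prime number theorem in progressions gives $\lim_{\kappa\to0}\liminf_{x\to\infty}\PP(\mathcal B)=1$.

By the Erd\H os--Littlewood--Offord inequality \cite{Er}, a signed sum of $m$ numbers exceeding $a$ in modulus lies in a given interval of length $a$ with probability $O(m^{-1/2})$. On $\mathcal B$, the truncated series is therefore at most $2\delta(x\log x)^{-1/2}$ in modulus with conditional probability $O(\delta\kappa^{-3/2})$ for large $x$. This proves \eqref{anti}.

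If $|F(e^{-y})|>\delta e^{-y/2}y^{-1/2}$ on at least half of the interval $1/\epsilon\le y\le2/\epsilon$, then $R_\epsilon\gg\delta$. So \eqref{anti} and Markov's inequality give the second half of \eqref{two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}\textup{(3)}]
By \eqref{tube}, every cusp is a strict local extremum of $L$, so there are at most countably many. By Lemmata \ref{liouville} and \ref{rational}, every local extremum is irrational and lies in $\cT$. Lemma \ref{bessel}, \eqref{holder} and \eqref{tube} then show that it is a cusp of the stated form. Finally, if an open interval contained no local extremum, then $L$ would be monotone there and $G^*$ would be rectifiable there, contrary to part (1).
\end{proof}

\section{Gauss paths to individual moduli}\label{sec-finite}

In this section, we prove Theorem \ref{thm2}. Let $\chi=(\frac\cdot c)$, let $1\le H\le c$, and put $h=H/c$. For $x\in\mathbb Z$, define
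\[ S_i(x)=\sum_{x<m\le x+i}\chi(m),\qquad T(x)=\max_{i\le H}|S_i(x)|. \]
Expectations and norms now refer to a uniformly random $x\bmod c$. Since $\chi$ is primitive, Parseval's identity gives $\E|S_i|^2\le i$ for $i\le c$. Decomposing $(x,x+i]$ according to the binary digits of $i$, we obtain
\begin{equation}\label{maximal}
\E T^2\ll H\log^2c.
\end{equation}
Continue the steps of the path periodically. Partial summation gives
\begin{equation}\label{ftube}
e(-x/c)(g_{x+i}-g_x)=c^{-1/2}\big(S_i(x)+O(hT(x))\big)\qquad(0\le i\le H).
\end{equation}
So the arc $\Gamma_x$ from $g_x$ to $g_{x+H}$ lies in a rectangle with direction $e(x/c)$ and sides $O(\lambda h^{1/2})$ and $O(\lambda h^{3/2})$, where $\lambda=T(x)/\sqrt H$.

\begin{proof}[Proof of the upper bound]
Take $H=\lfloor cr^{2/3}\rfloor$. The arc $\Gamma_x$ is covered by $O((1+\lambda^2)/h)$ discs of radius $h^{3/2}\le r$. The arcs with $-H<x<c$ in any one class modulo $H$ cover the path. Averaging over the classes and using \eqref{maximal}, we get $\mathcal N_c(r)\ll h^{-2}\log^2c$.
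\end{proof}

\begin{proof}[Proof of the lower bound]
Let $H$ be a power of $2$ in $[Q^{1/2},Q^{1-9\epsilon}]$. Put $N=\lfloor Q/8H\rfloor$ and $P(x)=\sum_{n\le N}\chi(n)e(nx/c)$. Since $2N<c$ and $N^2\le Q$, Proposition \ref{sieve} and the divisor bound give
\[ \sum_{c\in\mathcal D_Q}\|P\|_4^4=\int_0^1\sum_{c\in\mathcal D_Q}\Big|\sum_{n\le N}\Big(\frac nc\Big)e(n\theta)\Big|^4\dd\theta\ll Q^{1+\epsilon}N^2. \]
After discarding $O(Q^{1-\epsilon})$ moduli, we may assume that $\|P\|_4\le Q^\epsilon\sqrt N$ for every such $H$. The evaluation of the Gauss sum gives
\[ \big|\E S_H\overline P\big|=\frac1{\sqrt c}\Big|\sum_{\substack{n\le N\\(n,c)=1}}\sum_{m\le H}e\Big(\frac{mn}c\Big)\Big|\gg Q^{-\epsilon}\sqrt{HN}, \]
because $mn/c\le1/8$. The $x$ with $|S_H(x)|<Q^{-2\epsilon}\sqrt H$ contribute at most $Q^{-2\epsilon}\sqrt{HN}$. If the other $x$ have density $\vartheta$, they contribute at most $\|S_H\|_2\|P\|_4\vartheta^{1/4}$. Hence $\vartheta\gg Q^{-8\epsilon}$.

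From these $x\in[0,c)$, remove those with $x\ge c-H$ or $T(x)>Q^{5\epsilon}\sqrt H$. By \eqref{maximal}, a set of density $\gg Q^{-8\epsilon}$ remains. It has a subset $\mathcal X$ of size $\gg Q^{-8\epsilon}/h$ that lies in one class modulo $H$ and in one quarter of $[0,c)$.

For $x\in\mathcal X$, let $E_x$ be the $h^{3/2}$-neighborhood of $\Gamma_x$. By \eqref{ftube}, $\Gamma_x$ has diameter $\gg Q^{-2\epsilon}h^{1/2}$, so $E_x$ has area $|E_x|\gg Q^{-2\epsilon}h^2$. The rectangles containing $E_x$ and $E_{x'}$ have sides $O(Q^{5\epsilon}h^{1/2})$ and $O(Q^{5\epsilon}h^{3/2})$, and they meet at the angle $2\pi|x-x'|/c\le\pi/2$. Therefore
\[ |E_x\cap E_{x'}|\ll\frac{Q^{10\epsilon}h^2}{1+|x-x'|/H}. \]
As in \cite{Co}, the Cauchy--Schwarz inequality now gives
\[ h^3\mathcal N_c(h^{3/2})\gg\Big|\bigcup_{x\in\mathcal X}E_x\Big|\ge\frac{(\sum_x|E_x|)^2}{\sum_{x,x'}|E_x\cap E_{x'}|}\gg Q^{-23\epsilon}h. \]

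Given $r\ge Q^{-3/4}$, let $H$ be the least power of $2$ with $H\ge cr^{2/3}$. Then $H\ge Q^{1/2}$ and $r\le h^{3/2}\ll r$. If $H\le Q^{1-9\epsilon}$, we have shown that $\mathcal N_c(r)\gg Q^{-23\epsilon}r^{-4/3}$, and otherwise this bound is trivial. Replacing $\epsilon$ by $\epsilon/23$ completes the proof.
\end{proof}

\end{document}
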